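\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Lin}{Lin}
\newcommand{\un}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Exponential renormalization by uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential method of Ebrahimi-Fard and Patras turns a Hopf algebra character into a regular one, assuming only that finite amplitudes form a subalgebra. We give a short, self-contained proof of this theorem. The recursion defining the method has a uniqueness property that holds on any graded connected coalgebra. A single application of this property to the tensor square of the Hopf algebra yields all the multiplicativity statements together. The same property gives a criterion for the locality of counterterms.
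\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In perturbative quantum field theory, renormalization replaces divergent Feynman amplitudes by finite ones through the addition of local counterterms \cite{Collins}. Connes and Kreimer \cite{CK} recast this process as a factorization problem. Regularized Feynman rules are a character of a Hopf algebra $H$ of graphs, with values in a commutative algebra $A=A_-\oplus A_+$. The counterterm and the renormalized rules come from the Birkhoff--Wiener--Hopf (BWH) decomposition of this character. Their theorem requires both $A_-$ and $A_+$ to be closed under products, which is the Rota--Baxter condition on the subtraction map.

Ebrahimi-Fard and Patras \cite{EFP} removed the condition on $A_-$. Their exponential method cancels the divergences one degree at a time, multiplying at each step by a convolution exponential called a counterfactor. Their main result \cite[\S 3.1]{EFP}, which is Theorem~\ref{thm:main} below, says that all the maps so produced are characters and that the limit is $A_+$-valued. A variant for momentum subtraction was developed in \cite{EFP2}.

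The proof in \cite{EFP} is already brief. It is an induction inside the group of characters. At each step one checks that the next divergence is an infinitesimal character, quotes the theorem that the exponential of an infinitesimal character is a character, uses that characters are closed under convolution, and computes one graded component. We show that the last computation is enough. Read as an equivalence, it says that there is \emph{only one} way to make a linear map regular by counterfactors. The renormalized map $\varphi^+$ provides two such ways on $H\otimes H$, through $\varphi^+(xy)$ and through $\varphi^+(x)\varphi^+(y)$, so these coincide factor by factor. The other three steps of the induction thus become conclusions, obtained simultaneously, and no result on characters has to be quoted.

Several ingredients have antecedents. Proving multiplicativity by a uniqueness argument on $H\otimes H$ is a classical device, used for the antipode in \cite[Chap.~IV]{Sweedler} and for the universal property of quasi-symmetric functions in \cite{ABS}. The identity (\ref{eq:exp}) below is the familiar one relating primitive and group-like elements \cite[Chap.~3]{Reutenauer}. Uniqueness of ordered products of exponentials appears in the Zassenhaus-type algorithm of \cite{EFPZ}, and a unique factorization into two exponentials, for an arbitrary projector, in \cite{EGM}. Guo, Paycha and Zhang \cite{GPZ} factorize linear maps on coalgebras without the Rota--Baxter condition, using Bogoliubov's recursion. What we add is the observation that the exponential recursion fits the tensor square argument. The reason is that its exponents enter the tensor square linearly, so that elements of $A_-$ are never multiplied together in them.

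Section~\ref{sect:conv} fixes notation. The theorem is stated and proved in \S\ref{ssect:main}. The remainder of the article, on which that proof does not depend, recovers the consequences drawn in \cite{EFP} for bare coupling constants, for the BWH decomposition and, in Section~\ref{sect:local}, for locality.

\section{From $H$ to $H\otimes H$}
\label{sect:conv}

\subsection{Preliminaries}

The ground field $k$ has characteristic zero. Let $A$ be a commutative unital $k$-algebra, $A_+$ a subalgebra containing $1_A$, and $P_+$ a linear projection of $A$ onto $A_+$. We put $P_-:=id-P_+$ and $A_-:=P_-(A)$. The latter is only a vector space.

Let $C=\bigoplus_{n\geq0}C_n$ be a graded connected coalgebra, with $C_0=k\un$, counit $\epsilon$ and projections $\pi_n$ onto $C_n$. The linear maps from $C$ to $A$ form an algebra $\Lin(C,A)$ under convolution, $(f*g)(x)=f(x^{(1)})g(x^{(2)})$, with unit $e=\epsilon(\cdot)1_A$. We call $f_{(n)}:=f\circ\pi_n$ the component of degree $n$ of $f$, and say that $f$ has degree $n$ if $f=f_{(n)}$. Degrees add under convolution. Hence $\exp^*(f):=\sum_j f^{*j}/j!$ is defined when $f_{(0)}=0$. All infinite sums and products below stabilize in each degree, and are understood in this sense.

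\subsection{The tensor square}

Let $H$ be a graded connected Hopf algebra with product $m$. Then $H\otimes H$ is a graded connected coalgebra for the total degree. For $f,g\in\Lin(H,A)$ we write $f\otimes g$ for the map $x\otimes y\mapsto f(x)g(y)$, and set
$$
	\widehat f:=f\otimes e+e\otimes f.
$$
By definition, $f$ is a \emph{character} if $f(\un)=1_A$ and $f\circ m=f\otimes f$. It is an \emph{infinitesimal character} if $f\circ m=\widehat f$.

Since $\Delta(xy)=\Delta(x)\Delta(y)$, and since $A$ is commutative, we have respectively
\begin{equation}
\label{eq:rules}
	(f*g)\circ m=(f\circ m)*(g\circ m),
	\qquad
	(f*g)\otimes(f'*g')=(f\otimes f')*(g\otimes g').
\end{equation}
The unit of $\Lin(H\otimes H,A)$ is $e\circ m=e\otimes e$. By the second rule $f\otimes e$ and $e\otimes f$ commute. Thus, when $f_{(0)}=0$,
\begin{equation}
\label{eq:exp}
	\exp^*(f)\circ m=\exp^*(f\circ m),
	\qquad
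	\exp^*(f)\otimes\exp^*(f)=\exp^*(\widehat f\,).
\end{equation}

\section{The exponential method}

\subsection{The recursion and the main theorem}
\label{ssect:main}

We take the following notions from \cite{EFP}, but allow arbitrary linear maps on a coalgebra.

\begin{defn}
A map in $\Lin(C,A)$ is $n$-regular if it sends $C_0\oplus\cdots\oplus C_n$ into $A_+$, and regular if it sends $C$ into $A_+$.
\end{defn}

For $\varphi\in\Lin(C,A)$ with $\varphi(\un)=1_A$, the \emph{exponential recursion} starts from $\varphi_0^+:=\varphi$ and sets, for $n\geq1$,
\begin{equation}
\label{eq:rec}
	\mu_n:=P_-\circ\varphi^+_{n-1}\circ\pi_n,
	\qquad
	\Upsilon_n^-:=\exp^*(-\mu_n),
	\qquad
	\varphi_n^+:=\Upsilon_n^-*\varphi_{n-1}^+.
\end{equation}
The $\Upsilon_n^-$ are the \emph{counterfactors}. The \emph{counterterm} $\Upsilon_\infty^-$ is the limit of $\Upsilon(n):=\Upsilon_n^-*\cdots*\Upsilon_1^-$. The limit of $\varphi_n^+=\Upsilon(n)*\varphi$ is $\varphi^+:=\Upsilon_\infty^-*\varphi$.

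\begin{thm}[Ebrahimi-Fard--Patras]
\label{thm:main}
Let $\varphi:H\to A$ be a character. Then, for all $n\geq1$:
\begin{enumerate}
\item $\mu_n$ is an infinitesimal character;
\item $\Upsilon_n^-$, $\Upsilon(n)$, $\varphi_n^+$, $\Upsilon_\infty^-$ and $\varphi^+$ are characters;
\item $\varphi_n^+$ is $n$-regular, and $\varphi^+$ is regular.
\end{enumerate}
\end{thm}

The proof rests on one lemma, in which characters play no role.

\begin{lem}
\label{lem:unique}
Let $\varphi\in\Lin(C,A)$ with $\varphi(\un)=1_A$. For each $n\geq1$ let $\nu_n:C\to A_-$ be a linear map of degree $n$. Then
$$
	\cdots*\exp^*(-\nu_2)*\exp^*(-\nu_1)*\varphi
$$
is regular if and only if $(\nu_n)$ is the sequence $(\mu_n)$ defined by {\rm(\ref{eq:rec})}.
\end{lem}

\begin{proof}
Put $\psi_0:=\varphi$ and $\psi_n:=\exp^*(-\nu_n)*\psi_{n-1}$. Multiplication by $\exp^*(-\nu_n)=e-\nu_n+\cdots$ changes nothing below degree $n$, and subtracts $\nu_n$ in degree $n$. So the infinite product has component $e$ in degree $0$ and component $\psi_{n-1}\circ\pi_n-\nu_n$ in degree $n\geq1$. As $P_-\circ\nu_n=\nu_n$, it is regular exactly when $\nu_n=P_-\circ\psi_{n-1}\circ\pi_n$ for all $n$. This is the recursion (\ref{eq:rec}).
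\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the lemma $\varphi^+$ is regular. It agrees with $\varphi_n^+$ up to degree $n$, which gives (3). Now apply (\ref{eq:rules}) and (\ref{eq:exp}) to the product defining $\varphi^+$:
\begin{align*}
	\varphi^+\circ m
	&=\cdots*\exp^*(-\mu_2\circ m)*\exp^*(-\mu_1\circ m)*(\varphi\circ m),\\
	\varphi^+\otimes\varphi^+
	&=\cdots*\exp^*(-\widehat\mu_2)*\exp^*(-\widehat\mu_1)*(\varphi\otimes\varphi).
\end{align*}
Both left-hand sides are regular, the second because $A_+$ is a subalgebra. On the right, $\varphi\circ m=\varphi\otimes\varphi$, and the maps $\mu_n\circ m$ and $\widehat\mu_n=\mu_n\otimes e+e\otimes\mu_n$ have degree $n$ and values in $A_-$. The lemma for $C=H\otimes H$ therefore gives $\mu_n\circ m=\widehat\mu_n$, which is (1).

The two lines now agree factor by factor. Each map $f$ listed in (2) is a product of consecutive factors of $\varphi^+$, and $f\circ m$ and $f\otimes f$ are the corresponding products in the two lines. Hence $f\circ m=f\otimes f$. Since $f(\un)=1_A$, this proves (2).
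\end{proof}

\noindent{\bf Remarks.} (i) The theorem contains the one-step statement of \cite[\S 3.1]{EFP}. If the character $\varphi$ is already $n$-regular, then $\mu_1=\cdots=\mu_n=0$ and $\mu_{n+1}=P_-\circ\varphi\circ\pi_{n+1}$. This map is thus an infinitesimal character, $\exp^*(-\mu_{n+1})$ is a character, and $\exp^*(-\mu_{n+1})*\varphi$ is an $(n+1)$-regular character.

(ii) Neither the antipode nor commutativity of $H$ was used. The hypothesis $A_+A_+\subset A_+$ was used once, and it is necessary. Indeed, let $H=k[x,y]$ with $x,y$ primitive of degree one, and let $\varphi(x)=a$, $\varphi(y)=b$ with $a,b\in A_+$. Then $\mu_1=0$ and $\mu_2(xy)=P_-(ab)$, so that (1) forces $ab\in A_+$.

\subsection{On bare coupling constants}

The link with composition of power series needs only part (2) of the theorem. We recall the calculation from \cite[\S 3.2]{EFP}, under the hypotheses made there. Let $z=\sum_{n\geq0}z_n$ and $\alpha=\sum_{n\geq0}\alpha_n$ be formal series with $z_n,\alpha_n\in H_n$ and $z_0=\alpha_0=\un$, such that
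$$
	\Delta(z)=\sum_{n\geq0}z\alpha^n\otimes z_n,
	\qquad
	\Delta(\alpha)=\sum_{n\geq0}\alpha^{n+1}\otimes\alpha_n.
$$
To a character $\gamma$ attach the series $Z_\gamma(g):=\sum_n\gamma(z_n)g^n$ and $g_\gamma(g):=\sum_n\gamma(\alpha_n)g^{n+1}$. Evaluating two characters $\gamma,\delta$ on these coproducts gives
$$
	Z_{\gamma*\delta}=Z_\gamma\cdot(Z_\delta\circ g_\gamma),
	\qquad
	g_{\gamma*\delta}=g_\delta\circ g_\gamma.
$$
In terms of the order $l$ bare coupling constants $g_{(l)}:=g_{\Upsilon_l^-}$, we obtain the Dyson-type formulas
$$
	g_{\Upsilon(n)}=g_{(1)}\circ\cdots\circ g_{(n)},
	\qquad
	Z_{\varphi_n^+}=Z_{\Upsilon(n)}\cdot\bigl(Z_\varphi\circ g_{(1)}\circ\cdots\circ g_{(n)}\bigr).
$$

\subsection{The Rota--Baxter case}

The identification with Bogoliubov's recursion follows as in \cite{EFPZ}.

\begin{prop}
If $A_-$ is closed under products, then $\Upsilon_\infty^-$ and $\varphi^+$ are the unique solutions of Bogoliubov's equations
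$$
	\Upsilon_\infty^-=e-P_-\circ\bigl(\Upsilon_\infty^-*(\varphi-e)\bigr),
	\qquad
	\varphi^+=e+P_+\circ\bigl(\Upsilon_\infty^-*(\varphi-e)\bigr).
$$
The maps $\Upsilon(n)$ and $\varphi_n^+$ satisfy these equations up to degree $n$.
\end{prop}

\begin{proof}
The map $\Upsilon_\infty^--e$ is a linear combination of nonempty convolution products of the $\mu_n$, so its values lie in $A_-$. Apply $P_-$ and $P_+$ to
$$
	\Upsilon_\infty^-*(\varphi-e)=(\varphi^+-e)-(\Upsilon_\infty^--e)
$$
to get the two equations. They determine their solution degree by degree, because $\varphi-e$ vanishes in degree zero. Finally, $\Upsilon(n)$ and $\varphi_n^+$ agree with their limits up to degree $n$.
\end{proof}

Together with Theorem~\ref{thm:main}, this also reproves the result of \cite{CK} that Bogoliubov's counterterm and renormalized maps are characters.

\section{On locality}
\label{sect:local}

\subsection{A criterion}

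Let $B\subset A$ be a unital subalgebra with $P_-(B)\subset B$. A map with values in $B$ is called \emph{strongly local}. Lemma~\ref{lem:unique} shows that the exponential method finds a strongly local counterterm whenever one exists.

\begin{prop}
\label{prop:local}
For a character $\varphi:H\to A$ the following are equivalent:
\begin{itemize}
\item[(a)] all the counterfactors $\Upsilon_n^-$ are strongly local;
\item[(b)] the counterterm $\Upsilon_\infty^-$ is strongly local;
\item[(c)] $\beta*\varphi$ is regular for some strongly local linear map $\beta$ with $\beta(\un)=1_A$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). Assume (c). The inverse $\beta^{-1}=\sum_j(e-\beta)^{*j}$ is strongly local, so the recursion (\ref{eq:rec}) started from $\beta^{-1}$ stays in $\Lin(H,B)$. Let $\Xi$ be its counterterm. Then
$$
	\Xi*\varphi=(\Xi*\beta^{-1})*(\beta*\varphi)
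$$
is a product of two regular maps, hence regular. By Lemma~\ref{lem:unique}, the counterfactors of $\varphi$ are those of $\beta^{-1}$, and they are strongly local.
\end{proof}

\subsection{A scheme without the Rota--Baxter property}

Let $A$ consist of the Laurent series $\sum_j a_j\varepsilon^j$ with finite pole part, whose coefficients lie in an algebra of complex functions of the external parameters containing the polynomials. Let $B$ consist of the series with polynomial coefficients. Minimal subtraction is the projection $T_-$ onto the pole part. For a fixed value $q$ of the parameters and an integer $r\geq1$, the scheme of \cite[\S 4.1]{EFP} is given by the projector
$$
	T_-^q\Bigl(\sum_j a_j\varepsilon^j\Bigr)
	:=\sum_{j<0}a_j\varepsilon^j+\sum_{j=1}^r a_j(q)\varepsilon^j.
$$
Its kernel consists of the pole-free series whose value at $q$ is constant modulo $\varepsilon^{r+1}$, and is a unital subalgebra. Its image contains $\varepsilon^{-1}$ and $\varepsilon$ but not $1$, so it is not a Rota--Baxter map. Both $T_-$ and $T_-^q$ preserve $B$. The ``if'' part of the next statement is the locality result of \cite{EFP}.

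\begin{cor}
The counterfactors of a character $\psi$ for $T_-^q$ are all strongly local if and only if its minimal subtraction counterterm $\psi_-$ is strongly local.
\end{cor}

\begin{proof}
Suppose that $\psi_-$ is strongly local, and start the recursion for $T_-^q$ from the pole-free map $\psi_-*\psi$. Since $T_-^q$ sends pole-free series into $\CC[\varepsilon]$, the recursion stays pole-free and its counterterm $\Xi$ takes values in $\CC[\varepsilon]\subset B$. Thus $\beta=\Xi*\psi_-$ satisfies condition (c) of Proposition~\ref{prop:local} for $\psi$ and $T_-^q$.

Conversely, $\ker T_-^q\subset\ker T_-$, so a strongly local counterterm for $T_-^q$ satisfies condition (c) for $\psi$ and $T_-$.
\end{proof}

\end{document}
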